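\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\trop}{\operatorname{trop}}

\title{Lifting Tropical Plane Constructions with Double Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tabera proved that every tropical instance of a geometric construction lifts
to the algebraic plane if the construction is admissible, that is, if its graph
has no double path. We show, for an arbitrary construction, that all instances
lift as soon as a dense set of them does. Admissibility can then be replaced by
a strictly weaker tropical condition, generic transversality. For
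constructions with lines, this condition is necessary and sufficient for
lifting over every valued field, and it is coNP-complete to decide. We also
prove a converse to Tabera's theorem for graded ruler constructions, where
exceptions can only arise from complete quadrangles. Such exceptions exist,
and they give a new tropical Pappus theorem.
\end{abstract}

\noindent\emph{keywords:} Tropical geometry, geometric constructions, stable
intersection, lifting, Pappus theorem.

\section{Introduction}
Fix an algebraically closed field $\K$ with a valuation $v$ whose value group
$\TT$ satisfies $\mathbb{Q}\subseteq\TT\subseteq\mathbb{R}$. Applying $-v$ to
each coordinate gives the tropicalization $T:(\K^*)^n\to\TT^n$. A geometric
construction builds points and curves from some input elements, by
intersecting curves and by passing curves through points. It can be carried
out over $\K$, and also in $\TT^2$ by means of stable intersections and stable
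curves. We ask for which constructions every tropical outcome is the image of
an algebraic one.

The question comes from the constructive Pappus theorem, conjectured by
Richter-Gebert, Sturmfels and Theobald \cite{RGST} and proved by Tabera
\cite{T1}. The main theorem of Tabera's later paper \cite{T2} gives a positive
answer for \emph{admissible} constructions, in which no element reaches
another along two different paths. That paper also treats some other
constructions, under hypotheses on the particular instance. The lifting of a
single intersection is studied in \cite{T3,OP}, the shortest double path in
\cite{AP}, and tropical point-line incidences in \cite{BJLR,Te}. To our
knowledge, admissibility has remained the weakest known condition on a
construction under which all its instances lift, and no converse was known.

We prove four results. The terms are defined in the body of the paper.
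\begin{itemize}
\item For any construction, either every instance lifts from residually
generic input, or there is a nonempty open set of instances with no lift. The
first alternative holds for all \emph{generically transversal} constructions,
a class strictly larger than the admissible one (Theorem~\ref{main}).
\item A construction with linear curves lifts over every field if and only if
it is generically transversal (Theorem~\ref{linear}).
\item A graded ruler construction lifts over every field if and only if it is
admissible. Over a fixed field, an exception needs residual characteristic
different from $2$ and a complete quadrangle (Theorem~\ref{graded}). Such
exceptions do occur (Theorem~\ref{quadrangle}).
\item Over any fixed field, it is coNP-hard to decide whether all instances of
a construction lift (Theorem~\ref{hard}). So, unless P${}={}$NP, no condition
that can be checked in polynomial time is both necessary and sufficient.
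\end{itemize}
We do not know whether the word ``graded'' can be removed from the third
result, and we do not classify its exceptions completely.

Our notation follows \cite{T2}. The residual field is $k$, we fix a section
$\gamma\mapsto t^\gamma$ of $v$, and the \emph{principal coefficient}
$Pc(x)\in k^*$ is the residue of $xt^{-v(x)}$. We put $|x|=e^{-v(x)}$ and write
$x\approx y$ if $|x/y-1|<1$. For a nonzero polynomial $F=\sum c_ix^i$, let
$\trop F(h)=\max_i\,(T(c_i)+i\cdot h)$. The \emph{residual polynomial} $F_h$ is
the sum of the terms $Pc(c_i)x^i$ whose index attains this maximum. If $T(x)=h$
and $F_h(Pc(x))\neq0$, then $F(x)\ne0$ and $T(F(x))=\trop F(h)$. A tropical
determinant is \emph{regular} if a single term attains its maximum, and
\emph{singular} otherwise.

We use the following known facts.
\begin{enumerate}
\item[(F1)] The coefficients of the stable curve of support $I$ through points
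$q_1,\dots,q_{\#I-1}$ are the maximal tropical minors of the matrix
$(i\cdot q_l)_{l,\,i\in I}$. The stable intersection of two curves is a
multiset whose cardinality is the mixed volume of their Newton polygons. Both
operations are continuous and commute with translations \cite{RGST,T2}.
\item[(F2)] If the tropicalizations of two curves in $(\K^*)^2$ meet in a
finite set, then the curves meet in finitely many points, and these points
tropicalize, with multiplicities, to the stable intersection
\cite[Section~5]{OP}.
\end{enumerate}

Section~\ref{s:trans} introduces transversal constructions.
Section~\ref{s:lift} proves the lifting theorems, their converses and the
complexity bound. Section~\ref{s:thm} applies them to incidence theorems.

\section{The Notion of Transversal Construction}\label{s:trans}

We first recall the setting of \cite{T2}.

\begin{defn}
A \emph{construction} $\C$ consists of input points, input curves with
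prescribed supports, and a finite sequence of pairwise different steps. A step
produces either the curve of support $I$ through $\#I-1\geq1$ available points,
or the $M$ intersection points of two available curves, where $M\geq1$ is their
mixed volume. The elements used by a step are its \emph{arguments}. The graph of
$\C$ has an arrow from each argument of a step to each element it produces.

In a \emph{tropical instance}, or simply an \emph{instance}, the steps are
carried out as in (F1), with any labelling of the intersection points. In an
\emph{algebraic instance}, each constructed curve is the only one of its support
through its arguments, each intersection consists of exactly the $M$ listed
points, counted with multiplicities, and no coordinate vanishes.
\end{defn}

A curve is recorded by its coefficients up to a common factor. So instances are
points of some $\TT^n$, and they inherit its topology. We write
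$\pi:\TT^n\to\TT^N$ for the projection to the input, and also for its algebraic
analogue. A \emph{lift} of an instance $p$ is an algebraic instance $z$ with
$T(z)=p$.

\begin{defn}
An instance $p$ \emph{lifts generically} if there is a nonempty Zariski open
set $U\subseteq(k^*)^N$ such that every $x$ with $T(x)=\pi(p)$ and $Pc(x)\in U$
is the input of a lift of $p$. A construction is \emph{liftable over $\K$} if
each of its instances has a lift.
\end{defn}

Call elements $y_1,\dots,y_r$ \emph{independent} if the sets
$\{y_l\}\cup\{\text{predecessors of }y_l\}$ are pairwise disjoint. Here a
predecessor of $y$ is any element with an oriented path to $y$. A construction
is admissible exactly when the arguments of every step are independent. Tabera
shows that all its instances then lift generically. His induction also shows,
and relies on the fact, that each element is residually generic. We will not
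need that property.

\begin{defn}
A step producing a curve is \emph{transversal} at an instance if all the minors
in (F1) are regular. The intersection of two curves $f,g$ is \emph{transversal}
if there is no point at which two monomials $i\neq i'$ of $f$ and two monomials
$j\neq j'$ of $g$ are maximal, with $i-i'$ parallel to $j-j'$. An instance is
\emph{transversal} if all its steps are. A construction is \emph{generically
transversal} if its transversal instances are dense among all its instances.
\end{defn}

\begin{lem}\label{open}
Transversality of a step is an open condition. If a step is transversal, then
any lifts of its arguments produce a lift of its result.
\end{lem}
\begin{proof}
For a step producing a curve, openness is clear. The lifting follows from
Cramer's rule, since each determinant has a single dominant term.

For an intersection, fix $i,i',j,j'$. The triples $(f,g,q)$ such that these
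monomials are maximal at $q$ form a polyhedron, whose projection to $(f,g)$ is
closed. This gives openness. Transversal curves share no segment, so (F2)
applies.
\end{proof}

By the continuity in (F1), any input near $\pi(p)$ is the input of an instance
near $p$. We need a slightly more precise statement.

\begin{lem}\label{move}
Let $y_1,\dots,y_r$ be independent and let $p$ be an instance. For small vectors
$u_1,\dots,u_r\in\TT^2$, there is an instance near $p$ in which each $y_l$ is
translated by $u_l$. A step with independent arguments is transversal on a
dense open set of instances. In particular, admissible constructions are
generically transversal.
\end{lem}
\begin{proof}
Translate $y_l$ and all its predecessors by $u_l$. The steps producing these
elements commute with the translation. Carry out the other steps by continuity.

Now let the $y_l$ be the arguments of a step. If they are points, two different
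terms of a minor are affine functions of $(u_1,\dots,u_r)$ with different linear
parts. If they are two curves, a failure of transversality at $i,i',j,j'$
prescribes the value of $(i-i')\cdot(u_1-u_2)$. In both cases the step is
transversal for $u$ outside finitely many hyperplanes.
\end{proof}

\begin{exmp}
Let $I,J$ be supports, with $r=\#J-1\geq2$, such that no difference of two
elements of $I$ is parallel to a difference of two elements of $J$. Take as
input a curve $C$ of support $I$ and lines $D_1,\dots,D_r$. Choose a point $q_l$
of each $C\cap D_l$, and construct the curve of support $J$ through these points.
There are $r$ paths from $C$ to this curve, so the construction is not
admissible.

It is, however, generically transversal. After a small translation of $D_l$,
the point $q_l$ is a crossing in the interior of an edge of $C$. Translating
$D_l$ along that edge moves $q_l$ along it. The edge is orthogonal to no
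difference of elements of $J$, so different terms of a minor are different
affine functions of these $r$ displacements.
\end{exmp}

\section{Lifting in the Presence of Double Paths}\label{s:lift}

Transversal instances lift by Lemma~\ref{open}. To reach the other instances we
pass to the limit. The next proposition makes this possible. Its proof is an
elimination argument in the spirit of Bieri and Groves \cite{BG}. Let $R_x$ be
the set of algebraic instances with input $x$.

\begin{prop}\label{closed}
For every construction there are a nonzero polynomial $F\in\K[x_1,\dots,x_N]$
and a closed set $\mathcal G\subseteq\TT^n$ such that
\[T(R_x)=\mathcal G\cap\pi^{-1}(h)\qquad\text{whenever }T(x)=h\text{ and }
F_h(Pc(x))\neq0.\]
\end{prop}
\begin{proof}
The algebraic instances form a constructible set $R$. Two of them with the same
input differ only through labellings of intersection points. So there is an
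integer $e\geq 1$ with $\#R_x\leq e$ for all $x$.

Let $m$ range over the vectors $(1,j,\dots,j^{n-1})$ with $1\leq j\leq en$. The
set $\{(\pi(z),z^m):z\in R\}\subseteq\K^N\times\K$ is constructible, with finite
fibres over $\K^N$. The components of its closure that dominate $\K^N$ form a
hypersurface $\chi_m=\sum_i\chi_{m,i}(x)y^i=0$. If there are none, put
$\chi_m=1$. Hence there is a polynomial $D\neq0$ such that, if $D(x)\neq0$, the
roots of each $\chi_m(x,\cdot)$ are exactly the values $z^m$ with $z\in R_x$.

Let $F$ be the product of $D$ and all the nonzero $\chi_{m,i}$. Let $\mathcal G$
be the set of points $p$ such that, for every $m$, the maximum
\[\max_i\ \bigl(\trop\chi_{m,i}(\pi(p))+i\,(m\cdot p)\bigr)\]
is attained at least twice. This set is closed.

Take $x$ as in the statement and $p\in\pi^{-1}(h)$. Then $D(x)\neq0$ and
$T(\chi_{m,i}(x))=\trop\chi_{m,i}(h)$. By the Newton polygon, the condition for
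$m$ says that $m\cdot p=m\cdot T(z)$ for some $z\in R_x$. This holds for all $m$
if $p\in T(R_x)$. Otherwise each $z$ accounts for at most $n-1$ values of $j$,
so the condition fails for some $m$.
\end{proof}

\begin{thm}\label{main}
For any construction $\C$, the following are equivalent.
\begin{enumerate}
\item The instances that have a lift are dense among all instances.
\item $\C$ is liftable over $\K$.
\item Every instance of $\C$ lifts generically.
\end{enumerate}
They hold if $\C$ is generically transversal. Moreover, in any construction,
every limit of transversal instances lifts generically.
\end{thm}
\begin{proof}
By Proposition~\ref{closed}, every instance in $\mathcal G$ lifts generically.
Let $\Omega$ be the set of instances $p$ for which $F_{\pi(p)}$ is a monomial.
It is open, and it is dense because the input of any instance can be perturbed
freely. If $p\in\Omega$ has a lift, the input of that lift satisfies the
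hypothesis of Proposition~\ref{closed}, so $p\in\mathcal G$.

Let $O$ be an open set of instances in which those with a lift are dense. Those
that also lie in $\Omega$ are still dense in $O$. As $\mathcal G$ is closed, it
contains the closure of $O$. Taking for $O$ the set of all instances gives
$1\Rightarrow3$, and $3\Rightarrow2\Rightarrow1$ is clear. By Lemma~\ref{open},
we may also take the set of transversal instances. This gives the other claims.
\end{proof}

\subsection{Complete Quadrangles}

From now on a \emph{line} is a curve of support $\Delta=\{(0,0),(1,0),(0,1)\}$.
Points and lines are the two \emph{kinds} of elements we consider. We write them
in homogeneous coordinates. The join or meet of two elements of the same kind is
their cross product $X\times Y$, and its tropical version is
\[X\otimes Y=\bigl(\max(X_2+Y_3,X_3+Y_2),\ \max(X_1+Y_3,X_3+Y_1),\
\max(X_1+Y_2,X_2+Y_1)\bigr).\]
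The step is transversal exactly when these three minors are regular. For four
elements $a,b,c,d$ of the same kind, we call
\[(a\times b)\times(c\times d),\qquad (a\times c)\times(b\times d)\]
a \emph{diagonal pair} on $a,b,c,d$.

\begin{thm}\label{quadrangle}
Assume that $\operatorname{char}k\neq2$. Suppose that the arguments of each step
of $\C$ either are independent or form a diagonal pair on four independent
elements. Then every instance of $\C$ lifts generically.
\end{thm}
\begin{proof}
Call tropical elements $a,b,c,d$ \emph{general} if distinct monomials in their
twelve coordinates, of equal multidegree and of degree at most $8$, take distinct
values. By Lemma~\ref{move}, on a dense open set of instances the steps of the
first type are transversal and the quadruples for the second type are general.
By Theorem~\ref{main} and Lemma~\ref{open}, it suffices to show that a step of
the second type then tropicalizes correctly.

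So let $a,b,c,d$ be lifts of general elements, and put
\[A=\det(b,c,d)\,a,\quad B=-\det(a,c,d)\,b,\quad C=\det(a,b,d)\,c,\quad
D=-\det(a,b,c)\,d.\]
Then $A+B+C+D=0$, and the diagonal pair is represented by $U=A+B$ and $V=A+C$.
Put $\rho_i=U_i/V_i$. The minor $U_iV_j-U_jV_i$ has its tropical value unless
$\rho_i\approx\rho_j$. We show that this cannot happen for $i\neq j$.

Each of $A_i,B_i,C_i,D_i$ is a signed sum of six distinct monomials, and each
monomial occurs in exactly two of the four. So exactly two of them have the
largest absolute value. Let $E_i\subset\{A,B,C,D\}$ be this pair. We have
\begin{equation}\label{ratio}
|X_iY_j|\neq|X_jY_i|\qquad\text{for distinct }X,Y\in\{A,B,C,D\},
\end{equation}
by generality, and therefore $E_i\neq E_j$. Moreover:
\[\begin{array}{ll}
\rho_i\approx1\ \text{ if }E_i=\{A,D\},&
|\rho_i|<1\ \text{ if }E_i=\{A,B\}\text{ or }\{C,D\},\\
\rho_i\approx-1\ \text{ if }E_i=\{B,C\},\quad&
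|\rho_i|>1\ \text{ if }E_i=\{A,C\}\text{ or }\{B,D\}.
\end{array}\]

Suppose that $\rho_i\approx\rho_j$. Since $1\not\approx-1$, we may assume by
symmetry that $E_i=\{A,B\}$ and $E_j=\{C,D\}$. By \eqref{ratio},
$|C_i|\neq|D_i|$ and $|A_j|\neq|B_j|$. Hence $|U_i|=|Y_i|$ for some
$Y\in\{C,D\}$, and $|U_j|=|X_j|$ for some $X\in\{A,B\}$. Also $|V_i|=|X_i|$ and
$|V_j|=|Y_j|$. It follows that $|X_iX_j|=|Y_iY_j|$. Let $x\in\{a,b\}$ be the
element corresponding to $X$. The exponent of $x_i$ is $1$ in the dominant
monomial of $X_iX_j$, and it is even in that of $Y_iY_j$. This contradicts
generality.
\end{proof}

\subsection{Necessity of Generic Transversality}

A construction is \emph{linear} if all its supports are contained in $\Delta$.
Besides lines, it may use the \emph{vertical}, \emph{horizontal} and
\emph{oblique} curves $x=c$, $y=c$ and $y=cx$. Intersections are still cross
products, with the missing coefficients set to zero. An instance is determined
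by its input, and it is a piecewise linear function of the input with integer
coefficients. In particular, generic transversality does not depend on $\TT$.

\begin{thm}\label{linear}
For a linear construction, the following are equivalent.
\begin{enumerate}
\item It is generically transversal.
\item It is liftable over every $\K$.
\item It is liftable over one $\K$ with $\operatorname{char}k=2$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{main}, only $3\Rightarrow1$ needs proof. Suppose that 3 holds and
1 fails. Take the first step that fails to be transversal throughout some
nonempty open set $\Omega$ of inputs. It is a cross product $B=Y\times Y'$. When
all steps are computed by determinants, all coordinates are polynomials with
integer coefficients in the homogeneous coordinates of the input.

Shrink $\Omega$ so that the earlier steps are transversal on it, and so that each
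minor up to this step is attained by the same terms throughout. Shrink it
further so that each $B_i$ has a single dominant monomial on $\Omega$. (No $B_i$
is the zero polynomial over $\K$, since lifts exist.)

By induction, each nonzero coordinate of $Y$ and $Y'$ is $\approx\pm x^m$, where
$m$ is the linear form giving the tropical coordinate on $\Omega$. So the two
terms of a singular minor have the same dominant monomial. As $-1\approx1$, they
cancel, and $T(B_i)$ is smaller than the tropical minor. A regular minor has its
tropical value. Since a lift exists, all three minors must be singular.

Then $T(Y)=T(Y')$, and the tropical result is $-T(Y)$. Hence
$|Y_1B_1|=|Y_2B_2|=|Y_3B_3|$ throughout $\Omega$. These three polynomials
therefore have the same dominant monomial, with coefficients of equal valuation
in the prime field. The ratios of these coefficients have residues in
$\mathbb F_2^*$, so $Y_1B_1\approx Y_2B_2\approx Y_3B_3$. This contradicts
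$Y_1B_1+Y_2B_2+Y_3B_3=0$.
\end{proof}

\subsection{Necessity of Admissibility}

A \emph{ruler construction} is one whose curves are all lines. A construction is
\emph{graded} if any two oriented paths with the same ends have the same length.
Admissible constructions are graded. So are those in which the arguments of each
step have equal depth, such as repeatedly joining points and intersecting the
resulting lines.

\begin{thm}\label{graded}
Let $\C$ be a graded ruler construction that is liftable over $\K$. Then either
$\C$ is admissible, or $\operatorname{char}k\neq2$ and $\C$ contains a diagonal
pair whose two members have a common successor. In particular, a graded ruler
construction is liftable over every $\K$ if and only if it is admissible.
\end{thm}

The plan is to make one coordinate of a common predecessor travel unchanged
along both branches of a double path. For this, the elements that enter the two
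branches from the side must be placed suitably. The difficulty is that the
branches may share many other predecessors.

Assume that $\C$ is not admissible, and let $Y\times Y'$ be the first step whose
arguments are not independent. Then $Y$ and its predecessors form a binary tree
with root $Y$, in which the children of a node are its arguments. The same holds
for $Y'$. In both trees, delete the predecessors of all nodes common to the two.
Call the resulting trees $\A$ and $\A'$. They share at least one node, and every
shared node is a leaf of both; we call it a \emph{common leaf}. Since the steps
of $\C$ are different,
\begin{equation}\label{siblings}
\text{no two leaves are siblings in both trees.}
\end{equation}
The leaves are independent, so by translating their predecessors we can give
them arbitrary positions. It is therefore enough to find a bad position of the
leaves, or a bad open set of such positions.

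The \emph{slope} $s(X)$ of a tropical element is $X_1-X_2$ for a point and
$X_2-X_1$ for a line. Its \emph{height} is $\eta(X)=X_3-\max(X_1,X_2)$. These two
numbers are coordinates on the set of elements of each kind. The third minor of
$X\otimes W$ is singular exactly when $s(X)=s(W)$.

\begin{lem}\label{rules}
Let $Z=X\otimes W$. Put $\kappa=\min(|s(X)|,|s(W)|)$ if $s(X)s(W)>0$, and
$\kappa=0$ otherwise.
\begin{enumerate}
\item[(a)] $\eta(Z)=-\max(\eta(X),\eta(W))-\kappa$.
\item[(b)] If $s(X)=s(W)$, then $s(Z)=s(W)$.
\item[(c)] If $s(W)=0$ and $\eta(W)<\eta(X)$, then $s(Z)=0$ and
$\eta(Z)=-\eta(X)$. The first two minors are then regular, with values $X_3+W_2$
and $X_3+W_1$. Hence $s(Z)=s(W)$ for all nearby positions of $X$ and $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Normalize so that $\max(X_1,X_2)=\max(W_1,W_2)=0$. Then $Z_3=-\kappa$ and
$\max(Z_1,Z_2)=\max(X_3,W_3)$, which gives (a). In (b) we have
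$Z_1=W_2+\max(X_3,W_3)$ and $Z_2=W_1+\max(X_3,W_3)$. In (c) we have
$X_3+W_j=X_3>W_3\geq X_i+W_3$ for $i,j\in\{1,2\}$.
\end{proof}

Choose one of the two kinds. Call the nodes of that kind \emph{positive} in $\A$
and \emph{negative} in $\A'$, and do the opposite for the other kind. Parent and
child thus have opposite signs, and a common leaf is positive in exactly one tree.

Suppose that each tree has a distinguished family of disjoint full subtrees,
called \emph{sides}. We identify a side with its root. A \emph{selection} is
obtained, in each tree, by the following rules.
\begin{itemize}
\item Select the root of every positive side.
\item If a selected positive node is not a leaf, select both its children.
\item If a selected negative node has a child that is not a common leaf, select
one such child.
\end{itemize}
A leaf selected in both trees is positive in one of them, so it must itself be a
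side of that tree.

\begin{lem}\label{key}
If there is a selection in which no leaf is selected in both trees, then the
leaves can be placed so that $\eta>0$ for every positive side and $\eta\geq0$ for
every negative side.
\end{lem}
\begin{proof}
A selected negative node whose two children are common leaves is called
\emph{terminal}. It is \emph{critical} if both children are selected in the other
tree. At each terminal node that is not critical, select a child that is not
selected in the other tree. There is still no leaf selected twice, because a leaf
is positive in only one tree.

We want each selected node to have a height of its own sign. At a critical node
this is impossible with slopes zero, so there we will use the term $\kappa$.

\emph{Step 1: a graph.} A critical node $p$ has three \emph{ends}: its
\emph{head}, which is $p$ itself, and two \emph{tails}, which are its children
regarded as nodes of the other tree. All ends are selected negative nodes. Form a
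graph on the critical nodes, with an edge for each pair of ends that are
siblings. Each end belongs to at most one edge. A head--tail edge joins nodes of
different trees. By \eqref{siblings}, a tail--tail edge is not a loop. So the
tail--tail edges divide the vertices into \emph{cycles}, of length at least $2$,
and \emph{paths}, possibly of one vertex. A path has two extreme tails.

\emph{Step 2: colours.} We colour the vertices by $\pm1$, and call an edge
\emph{bad} if its two vertices have the same colour. Let $V$ be the set of
vertices that lie on a cycle or on a head--head edge. Consider two matchings on
$V$. The first consists of one edge from each cycle. The second consists of the
head--head edges, together with each pair of cycle vertices whose heads are
joined to the two extreme tails of one path. A union of two matchings is
bipartite, so we can colour $V$ with opposite colours on all these pairs.

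If a vertex outside $V$ has its head on an edge, let it point to the vertex at
the other end, which belongs to the other tree. Each vertex points to at most one
vertex, those of $V$ point to none, and directed cycles have even length. So the
colouring extends with opposite colours along all pointers. Now no head--head
edge is bad, and the head of a bad head--tail edge is a cycle vertex.

\emph{Step 3: sizes.} Call the components formed by the bad tail--tail edges
\emph{runs}; a single vertex may be a run. By the first matching, no run is a
whole cycle. At most one extreme tail of a run is on a bad head--tail edge.
Otherwise the run would be a whole path, and the two heads would have the same
colour, contrary to the second matching.

List each run as $p_1,\dots,p_l$, and name the tails of $p_i$ as $c_i,b_i$, so
that $b_i$ is joined to $c_{i+1}$. If a tail of the run is on a bad head--tail
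edge, let that tail be $c_1$. Choose numbers $\mu(p)>0$ with
$\mu(p_i)\geq3\mu(p_{i+1})$ along every run, and with $\mu(p)\geq3\mu(q)$ whenever
$p$ is on a cycle and $q$ is on a path. Let $L$ exceed all these numbers.

Give $b_i$ and $c_i$ the slope $\pm\mu(p_i)$, according to the colour of $p_i$,
and put
\[\eta(b_i)=-\mu(p_i)/2,\qquad \eta(c_i)=-L.\]
By Lemma~\ref{rules}, $p_i$ has the same slope and has height $-\mu(p_i)/2$. All
other leaves get slope $0$. Their height is $1$ if they are selected as positive
nodes, $-1$ if they are selected as negative nodes, and $0$ if they are not
selected.

\emph{Step 4: verification.} Let $W$ be a negative side, or the unselected child
of a selected negative node that is not critical. No leaf of the subtree $W$ is
a child of a critical node, and its leaves can be selected only in the other
tree. So they have slope $0$, the positive ones have height at most $0$, and the
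negative ones have height at least $0$. By Lemma~\ref{rules}(a),(b), the same
holds for all nodes of $W$. This proves the claim for negative sides.

We now show, from the leaves upwards, that every selected node has a height of
its own sign, and that a selected negative node has slope $0$ unless it is an
end. This is clear for leaves and critical nodes. For the other negative nodes it
follows from Lemma~\ref{rules}(c) and the previous paragraph. For a positive node
with $\kappa=0$ it follows from Lemma~\ref{rules}(a).

If $\kappa>0$, the two children form a bad edge. One of them is a tail $c_i$,
with height $-L$ and slope of absolute value $\mu=\mu(p_i)$. The other is
$b_{i-1}$ or the head of a cycle vertex. It has height $-\mu'/2$ and slope of
absolute value $\mu'$, for some $\mu'\geq3\mu$. So the parent has height
$\mu'/2-\mu>0$.
\end{proof}

To obtain an obstruction in every characteristic we need one refinement.

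\begin{lem}\label{unequal}
In Lemma~\ref{key}, let $S$ be a positive side of one tree, and let $S'\neq S$ be
a negative side of the other. Then we can also arrange that
$\eta(S)\neq\eta(S')$.
\end{lem}
\begin{proof}
In the previous proof, the heights $\pm1$ can be replaced by $\pm\omega$, with a
separate \emph{weight} $\omega>0$ for each leaf. Give unselected leaves weight
$0$. That proof shows that $0<\eta(S)\leq|\eta(u)|$ for every selected node $u$
of $S$.

The roots $S$ and $S'$ have the same kind. A \emph{frame} of $S'$ is a subtree
that contains the root, both children of each of its inner nodes of that kind,
and one child of each of its other inner nodes. By Lemma~\ref{rules}(a),
$\eta(S')$ is the maximum, over all frames, of the least weight of a leaf of the
frame.

Give one large weight $\Lambda$ to all selected leaves that lie in $S'$. Then
$\eta(S')\in\{0,\Lambda\}$. So we are done unless $S$ contains no end and the set
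$P$ of leaves selected in $S$ lies in $S'$. Assume this. Then $\eta(S)$ is the
least weight on $P$.

Give weight $2$ to one leaf $b\in P$, weight $3$ to the rest of $P$, and weight
$1/2$ to the other selected leaves that are not tails. We are done unless
$\eta(S')=2$ for every choice of $b$. In that case some frame has all its leaves
in $P$, and it contains every $b$. So $P$ is the set of leaves of a frame $\Phi$.
In particular $S$ is not a leaf, since $S\neq S'$.

Let $u$ be a selected inner node of $S$ farthest from the root. Its children
$b,c$ are common leaves. Either $u$ is positive and $b,c\in P$, or $u$ is
terminal, $b\in P$ and $c\notin P$. Use this $b$ in the choice of weights. If $u$
is terminal and $c$ lies in $S'$, raise $c$ from height $0$ to height $1$. This
changes the height of no side.

Now give $b$ and $c$ a small slope $\varepsilon>0$. Then $\eta(S)$ becomes
$2\pm\varepsilon$, and all positive sides keep positive height. It remains to see
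that the heights of the negative sides do not change. A term $\kappa\neq0$ could
appear only in $S'$, at the node where the paths from $b$ and $c$ meet. We check
that one child of that node has slope $0$.

If $u$ is positive, the meeting node has both children in $\Phi$. By
\eqref{siblings}, one of them is an inner node. That node has one child in
$\Phi$, of height at least $2$, and one outside $\Phi$, of slope $0$ and height
at most $1/2$. So its slope is $0$, by Lemma~\ref{rules}(c).

If $u$ is terminal, the sibling $W$ of $b$ in $S'$ is outside $\Phi$ and has
height at most $1$. If $c$ is not in $W$, the parent of $b$ has slope $0$. If $c$
is in $W$, then $c\neq W$ by \eqref{siblings}. The sibling of $c$ then has height
at most $1/2$, so the parent of $c$ has slope $0$, and so does $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
Keep the trees $\A,\A'$. As $\C$ is graded, each common leaf is at the same
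distance from the two roots. Let $r\geq1$ be the least such distance, and let $a$
be a common leaf at distance $r$. Let $S_1,\dots,S_r$ be the subtrees hanging off
the path from $a$ to $Y$, in this order. Define $S'_1,\dots,S'_r$ in $\A'$ in the
same way. For $j\geq2$, neither $S_j$ nor $S'_j$ is a common leaf.

\emph{Case 1: for some such $a$, possibly after exchanging the trees, $S_1$ is
not a common leaf that is a child of $S_2'$.} Take the $S_j$ and $S_j'$ as sides,
with $S_1,S_3,\dots$ and $S'_2,S'_4,\dots$ positive. Only $b=S_1$ could be
selected twice. Suppose that $b$ is a common leaf lying in a positive side
$S'_l$. It is at distance $l-1$ from $S'_l$, so $l\geq4$. The grandchildren of
$S'_l$ are at distance less than $r$ from $Y'$, so they are not common leaves. We
may therefore make the selection avoid the grandchild that contains $b$.

Lemmas~\ref{key} and \ref{unequal} now apply, since $S_r\neq S_r'$ by
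\eqref{siblings}. Place the leaves accordingly, with $\eta(S_r)\neq\eta(S'_r)$,
and give $a$ slope $0$ and height $-1$. We have $\eta(a)<\eta(S_1)$ and
$-\eta(S_j)<\eta(S_{j+1})$, and likewise in $\A'$. By induction,
Lemma~\ref{rules}(c) applies at every step of both paths. Hence $s(Y)=s(Y')=0$
and
\[\eta(Y)=-\eta(S_r)\neq-\eta(S'_r)=\eta(Y').\]
So the first two minors of $Y\otimes Y'$ are regular.

In any lift, consecutive nodes $W,Z$ of either path satisfy
$Z_1/Z_2\approx-W_2/W_1$. The two paths start at $a$ and have the same length, so
$Y_1/Y_2\approx Y'_1/Y'_2$. Thus the third coordinate of $Y\times Y'$ falls below
its tropical value, while the first two do not. This instance has no lift over
any $\K$, so Case~1 does not occur.

\emph{Case 2: for every such $a$, the nodes $b=S_1$ and $c=S'_1$ are common
leaves, $b$ is a child of $S'_2$, and $c$ is a child of $S_2$.} Apply this to $b$
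in place of $a$. The sibling $d$ of $b$ in $\A'$ is then a common leaf and a child
of $S_2$, and $d\neq c$. So $\A$ contains $Q=(a\otimes b)\otimes(c\otimes d)$ and
$\A'$ contains $Q'=(a\otimes c)\otimes(b\otimes d)$. This is a diagonal pair with
a common successor. It remains to exclude $\operatorname{char}k=2$. At
\[a=(1,0,0),\quad b=(0,1,0),\quad c=(0,9,0),\quad d=(9,0,0)\]
we find $Q=(19,19,10)$ and $Q'=(19,19,18)$. Both have slope $0$ and negative
height. Near this position,
\[Q_1=Q_1'=a_1+b_3+c_2+d_1,\qquad Q_2=Q'_2=a_3+b_2+c_2+d_1.\]
Apply Lemma~\ref{key} to the sides $S_j,S'_j$ with $j\geq3$, none of which is a
common leaf. As in Case~1, Lemma~\ref{rules}(c) gives
$s(Y)=s(Q)=s(Q')=s(Y')$ on an open set. So $\C$ is not generically transversal,
and Theorem~\ref{linear} gives $\operatorname{char}k\neq2$.
\end{proof}

By Theorems~\ref{quadrangle} and \ref{graded}, the construction of the line
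through two diagonal points of a quadrangle is liftable over $\K$ exactly when
$\operatorname{char}k\neq2$. So liftability does depend on the field.

\subsection{Complexity of the Lifting Problem}

Hardness results for tropical prevarieties were given by Theobald \cite{Th}. In
our problem a single instance is easy to compute, and the difficulty lies in the
quantifier over all inputs.

\begin{thm}\label{hard}
For every fixed $\K$, it is coNP-hard to decide whether a linear construction is
liftable over $\K$. It is coNP-complete to decide whether a linear construction
is generically transversal.
\end{thm}
\begin{proof}
Let $m_1,\dots,m_r,m$ be positive integers written in binary. It is NP-complete
to decide whether $m$ is the sum of some of the $m_i$ \cite{GJ}. We build a
construction that is generically transversal if the answer is no, and is liftable
over no field if the answer is yes.

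The input consists of points $O,P,R_1,R_1',\dots,R_r,R_r'$ and horizontal curves
$H,H'$. Construct $W_i=(O\times R_i)\times(P\times R'_i)$. These steps have
independent arguments. Let $\xi$ denote the first affine tropical coordinate,
measured from $O$.

Given verticals $\xi=\alpha$ and $\xi=\beta$, we can construct the vertical
$\xi=\alpha-\beta$. The oblique through $O$ gives the point $(\beta,\beta)$. The
horizontal through that point gives $(\alpha,\beta)$. The oblique through this
one meets the horizontal through $O$ at $(\alpha-\beta,0)$. These steps are always
transversal, and over $\K$ they divide the two values of $x/x(O)$. By repeated
doubling, polynomially many subtractions give the verticals
$\xi=\sum m_i\xi(W_i)$ and $\xi=m\,\xi(P)$. Intersect the first with $H$ and the
second with $H'$, and join the two points by a line.

The curves $H,H'$ are used nowhere else. So the construction fails to be
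generically transversal exactly when
\begin{equation}\label{sum}
\textstyle\sum_i m_i\,\xi(W_i)=m\,\xi(P)
\end{equation}
on a nonempty open set of inputs.

Suppose that \eqref{sum} holds on such a set, and shrink it so that all
coordinates are linear. Since $R_i,R_i'$ occur only in $W_i$, the function
$\xi(W_i)$ does not depend on them. Each homogeneous coordinate of $W_i$ is a sum
of one coordinate of each of $O,P,R_i,R'_i$. So the first affine coordinate of
$W_i$ has the form $O_j-O_{j'}+P_l-P_{l'}$. The coefficients of $O_1$ and $P_1$ in
it are at most $1$, and they add up to $1$ because the construction commutes with
translations. Hence the coefficient of $P_1$ is $0$ or $1$. Comparing these
coefficients in \eqref{sum} writes $m$ as a sum of some of the $m_i$.

Conversely, let $m=\sum_{i\in J}m_i$. Take $O$ and $P$ near $(0,0)$. For
$i\notin J$, take $R_i$ near $(-1,1)$ and $R'_i$ near $(1,-1)$. For $i\in J$,
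exchange these two positions. Then $W_i$ shares the open vertical ray of a line
with $O$ if $i\notin J$, and with $P$ if $i\in J$. So \eqref{sum} holds on an open
set. In any lift we have $x(W_i)\approx x(O)$ or $x(W_i)\approx x(P)$,
respectively. The last two points $(x,y)$ and $(x',y')$ thus satisfy
$x\approx x'$. If $T(H)\neq T(H')$, the coefficient $y-y'$ of the last line has
its tropical value and the coefficient $x'-x$ does not. So there is no lift.

Finally, a failure of generic transversality has a short certificate. It consists
of a minor with two terms in some step, and a choice of one term in each minor of
the earlier steps. This choice expresses the earlier coordinates as linear forms
of polynomial bit size. One checks that the two terms of the given minor are the
same form. One then checks, by linear programming, that the chosen terms can all
be strictly maximal at once.
\end{proof}

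\section{Transfer of Incidence Theorems}\label{s:thm}

A \emph{constructible incidence statement} in the sense of \cite{T2} consists of
a construction, called the hypothesis, and one further point or curve with
prescribed incidences. It holds over $\K$ if the further element exists, with
nonzero coordinates, for all algebraic instances whose input lies in some
nonempty Zariski open set. It holds in $\TT^2$ if that element exists for every
tropical instance. Tabera's transfer theorem assumes that the hypothesis is
admissible. His argument now applies more widely.

\begin{thm}\label{transfer}
Suppose that a constructible incidence statement holds over $\K$, and that a
dense set of instances of its hypothesis have lifts over $\K$. Then the statement
holds in $\TT^2$.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, any instance $p$ lifts generically. The inputs with given
tropicalization and given principal coefficients form a product of infinite sets,
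so they are Zariski dense. Hence $p$ has a lift for which the further element
exists. The tropicalization of that element has the required incidences.
\end{proof}

\subsection{Pappus Theorem for Cross-Joins}

The version of Pappus theorem in \cite{RGST,T1} orders the steps so that no double
path occurs. We can now treat the classical order, in which three points are
taken on each of two lines and the cross-joins are intersected.

\begin{thm}\mbox{}\\
Construction of the hypothesis:\\
\begin{tabular}{ll}
Input: & lines $L,M,N_1,N_2,N_3$.\\
Depth 1: & points $A_i=L\cap N_i$ and $B_i=M\cap N_i$.\\
Depth 2: & lines $\overline{A_iB_j}$, for $i\neq j$.\\
Depth 3: & points $C_{ij}=\overline{A_iB_j}\cap\overline{A_jB_i}$, for $i<j$.
\end{tabular}\\
Thesis: for any five tropical input lines, the points $C_{12},C_{13},C_{23}$ lie
on a tropical line.
\end{thm}
\begin{proof}
The steps of depth 1 and 2 have independent arguments. The arguments of $C_{ij}$
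form a diagonal pair on $L,N_i,N_j,M$. Let $\K$ be the field of Hahn series with
complex coefficients and exponents in $\TT$. By Theorem~\ref{quadrangle}, the
construction is liftable over $\K$. The three points are collinear over $\K$ by
the classical theorem. By projective invariance, their line has nonzero
coefficients for generic input. Theorem~\ref{transfer} concludes the proof.
\end{proof}

This hypothesis is graded and not admissible. So it is not covered by the
transfer theorem of \cite{T2} and, by Theorem~\ref{graded}, it is not liftable in
residual characteristic $2$.

\end{document}
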